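\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cmll,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Thin}{\mathbf{Thin}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\USpan}{\mathbf{USpan}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathbf{ev}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\lin}{\multimap}
\newcommand{\To}{\Rightarrow}
\newcommand{\pperp}{{\perp\!\!\!\perp}}
\newcommand{\pres}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}

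\begin{document}

\title{Cartesian Closure of Thin Spans\\ by Generators and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thin spans of groupoids, due to Clairambault and Forest, are a
proof-relevant refinement of the relational model in which spans compose
by strict pullback, although $2$-cells commute only up to symmetry. They
form a bicategory $\Thin$ with a pseudocomonad $\oc$ whose Kleisli
bicategory is cartesian closed. The known proof is long: horizontal
composition of $2$-cells is defined indirectly, and each structural
isomorphism has to be proved natural with respect to it.

We give a short, self-contained proof of the same theorem. We read a
span as a presentation of a distributor, and show that the $2$-cells of
$\Thin$ are exactly the natural transformations between the presented
distributors. In the larger class of uniform spans, each such
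transformation is a fraction of two strict morphisms of spans. So
naturality has to be checked for strict morphisms only, and no
structural $2$-cell needs a polarity check.
\end{abstract}

\section{Introduction}

The \emph{relational model} of linear logic \cite{Girard} interprets a
program as a relation between the multisets of resources it consumes and
the results it returns. Its \emph{proof-relevant} refinements, such as
generalized species \cite{FGHW} and homotopy template games
\cite{Mellies}, attach witnesses to each related pair. Witnesses refer
to individual resources, so multisets give way to groupoids whose
morphisms, the \emph{symmetries}, permute resources, and the model
becomes a bicategory. Both of these refinements are \emph{saturated}:
witnesses can be transported along every symmetry.

Clairambault and Forest \cite{CF23} showed that one can do without
saturation. Their \emph{thin spans of groupoids} compose by strict
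pullback, and are compared by functors which commute with the legs up to
so-called \emph{positive} symmetries. Their main theorem is that thin
spans form a bicategory $\Thin$, that finite families give a
pseudocomonad $\oc$ on it, and that the Kleisli bicategory $\Thin_{\oc}$
is cartesian closed.

Most of the effort in their proof goes into $2$-cells. A horizontal
composite is obtained by factoring through a bipullback, then correcting
the result to make it positive. The functoriality of this operation and
the naturality of the structural isomorphisms are established one at a
time, by pasting diagrams. Polarities are tracked throughout, which for
the pseudocomonad leads to a $2$-category of renamings and a
$3$-category of polarized endofunctors.

\paragraph{Contributions}
We prove the whole theorem, for the same objects, spans, $2$-cells and
structure, without this apparatus. Two observations replace it.

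First, a span $S$ presents a set-valued functor $\pres S$, with its
objects as generators and its morphisms as relations. Between thin
spans, positive morphisms are exactly the natural transformations
$\pres S\to\pres T$ (Proposition~\ref{prop:positive}). This description
does not mention polarity, and makes horizontal composition functorial
by construction.

Second, the description makes sense for all \emph{uniform} spans, a
class which contains both the thin and the saturated ones. In that class
every $2$-cell has the form $w^{-1}\circ u$, where $u$ and $w$ commute
strictly with the legs. Hence whatever is natural for strict morphisms
is natural for all $2$-cells (Lemma~\ref{lem:fractions}). This one lemma
accounts for the naturality of the associator, the unitors, the
constraints of the pseudocomonad, and the isomorphisms for products and
evaluation.

\paragraph{Outline}
Section~\ref{sec:background} fixes terminology and discusses earlier
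work. Section~\ref{sec:bicat} proves the two observations and constructs
$\Thin$. Section~\ref{sec:ccc} treats the pseudocomonad and cartesian
closure.

\section{Spans, Pseudocomonads, Earlier Work}
\label{sec:background}

\subsection{Spans of Groupoids}

\subsubsection{Spans}
Groupoids are small, and classes of them live in a larger universe. A
\textbf{prestrategy} on a groupoid $A$ is a groupoid $X$ with a
\textbf{display} functor $\partial:X\to A$. A \textbf{span} $S$ from $A$
to $B$ is a prestrategy on $A\times B$. We call the groupoid $S$ its
\textbf{apex}. Its legs $\partial_A,\partial_B$ give prestrategies $S_A$
on $A$ and $S_B$ on $B$, and exchanging them gives a span $S^\star$ from
$B$ to $A$.

The \textbf{composite} $T\odot S$ is the strict pullback $S\times_B T$,
with elements written $(s,t)$. Likewise, the \textbf{application} $S@X$
is $X\times_A S$, displayed in $B$. A \textbf{strong morphism} of
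prestrategies is a functor commuting strictly with displays. Groupoids,
spans and strong morphisms form a bicategory $\Span$ \cite{Benabou}.

\subsubsection{Liftings}
The \textbf{lifting} of a functor $F:B\to A$ is the span $F^\vee$ from
$A$ to $B$ with apex $B$ and legs $F,\id_B$. A span whose right leg is
invertible is strongly isomorphic to a unique lifting, in a unique way,
and we identify the two. Thus $G^\vee\odot F^\vee=(FG)^\vee$, and
\emph{every strong morphism between liftings is an identity}. Up to
canonical strong isomorphism, $S\odot F^\vee$ is $S$ with its left leg
followed by $F$.

\subsubsection{Weak morphisms}
Isomorphic functors therefore need not have strongly isomorphic
liftings, which is why more $2$-cells are wanted. A \textbf{weak
morphism} $(F,\phi):S\to T$ of prestrategies is a functor $F$ with a
natural isomorphism $\phi:\partial\To\partial F$. Two of them,
$(F,\phi)$ and $(F',\phi')$, are \textbf{isomorphic} if
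$\phi'=\partial\nu\circ\phi$ for some $\nu:F\To F'$.

\subsection{Bicategorical Structure}

\subsubsection{Pseudocomonads}
\label{sec:psc}
A \textbf{pseudocomonad} consists of a pseudofunctor $\oc$,
pseudonatural transformations $\varepsilon:\oc\To\mathrm{Id}$ and
$\delta:\oc\To\oc\oc$, and three invertible modifications
\begin{gather*}
\varepsilon_{\oc A}\odot\delta_A\;\cong\;\id_{\oc A}\;\cong\;
\oc\varepsilon_A\odot\delta_A,\\
\delta_{\oc A}\odot\delta_A\;\cong\;\oc\delta_A\odot\delta_A,
\end{gather*}
subject to two \textbf{coherence laws}. The first equates the two cells
\[
\oc\oc\delta_A\odot\oc\delta_A\odot\delta_A\;\To\;
\delta_{\oc\oc A}\odot\delta_{\oc A}\odot\delta_A
\]
obtained from three uses of coassociativity, and from two uses together
with the pseudonaturality of $\delta$. The second equates the two cells
$\oc\varepsilon_{\oc A}\odot\oc\delta_A\odot\delta_A\To\delta_A$
obtained from one counit cell, and from coassociativity together with
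the other. Associators, unitors and constraints of $\oc$ are inserted
where needed.

A pseudocomonad on $\cB$ has a \textbf{Kleisli bicategory} with
$\cB_{\oc}(A,B)=\cB(\oc A,B)$, identities $\varepsilon_A$, and
composition $T\odot_{\oc}S=T\odot\oc S\odot\delta_A$; see \cite{CHP} for
the dual notions.

\subsubsection{Cartesian closure}
A bicategory $\cB$ is \textbf{cartesian closed} \cite{FS} if it has an
object $\top$, objects $A\with B$ with projections $\pr_1,\pr_2$, and
objects $A\To B$ with morphisms $\ev:(A\To B)\with A\to B$, such that
for all $\Gamma$ the functors
\begin{align*}
\cB(\Gamma,\top)&\to 1,\\
\cB(\Gamma,A\with B)&\to\cB(\Gamma,A)\times\cB(\Gamma,B),\\
\cB(\Gamma,A\To B)&\to\cB(\Gamma\with A,B)
\end{align*}
are part of adjoint equivalences. The second functor composes with the
projections. The third sends $S$ to $\ev\circ(S\with A)$, where
$S\with A$ is the pairing of $S\circ\pr_1$ and $\pr_2$. An equivalence
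of categories can be made adjoint without changing its two functors, so
it suffices to exhibit equivalences.

The general facts recalled so far are the only results that we use
without proof.

\subsection{Related Work}

\subsubsection{Thin spans}
The model and the theorem are those of \cite{CF23}, which contains the
only proof known to us. Several steps below also originate there, and
are proved again here: the elementary form of orthogonality, the test in
Lemma~\ref{lem:basis}(b) and its uses, the factorization behind positive
normal forms, the reduction of the coherence laws to groupoids, and the
pullback computing evaluation. Later papers add to the model an
exponential based on sequences \cite{CF24}, and an order accounting for
time \cite{BCCF}.

\subsubsection{Distributors}
The passage from thin spans to distributors is not new. Clairambault and
Forest \cite{CF24} construct a pseudofunctor from thin spans to
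generalized species, following the one of Clairambault, Olimpieri and
Paquet for thin concurrent games \cite{COP}. The isomorphism in our
Proposition~\ref{prop:hcomp} is a version, for uniform spans, of its
compatibility with composition. In \cite{CF24} the bicategory $\Thin$ is
taken as given, whereas we use the comparison to construct it. For
games, Paquet and Winskel \cite{PW} embed the thin setting into a larger
bicategory that has no polarized symmetries.

\subsubsection{Localization}
Melli\`es \cite{Mellies} inverts the equivalences in each hom-category
of spans, and represents a natural isomorphism by a cospan of strict
$2$-cells; see also Melli\`es, Olimpieri and Vaux Auclair \cite{MOV}.
Lemma~\ref{lem:fractions} is an elementary form of this idea, in which
the comprehensive factorization of Street and Walters \cite{SW} plays
the part of fibrant replacement. Our point is that it can be used for
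thin spans, because thin and saturated spans are both uniform and so
compose by the same strict pullbacks.

\section{The Bicategory $\Thin$}
\label{sec:bicat}

\subsection{Thin Groupoids and Thin Spans}

\subsubsection{Orthogonality}
For prestrategies $X,Y$ on $A$, write $X\perp Y$ if the pullback
$X\times_A Y$ is a bipullback. To make this concrete, consider the
iso-comma groupoid, whose objects are the \textbf{reindexing problems}
$(x,\theta:\partial x\to\partial y,y)$. It is a bipullback, and
$X\times_A Y$ is its full subgroupoid on the problems where $\theta$ is
an identity. So $X\perp Y$ iff this inclusion is essentially surjective,
that is, iff every problem has a \textbf{solution}:
\[
\theta=\partial\psi\circ\partial\varphi
\quad\text{for some }\varphi:x\to x',\ \psi:y'\to y.
\]
The relation is symmetric. We write $\cX^\perp$ for the class of
prestrategies orthogonal to all members of $\cX$. A prestrategy whose
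display lifts all morphisms (an isofibration), such as $\id_A$, belongs
to every $\cX^\perp$.

Suppose $\bU_A=\bU_A^{\perp\perp}$. For $X\in\bU_A$ and
$Y\in\bU_A^\perp$, write $X\mathrel{\pperp}Y$ if $X\times_A Y$ is
discrete. This relation associates to a subclass $\cX$ of $\bU_A$ a
subclass $\cX^{\pperp}$ of $\bU_A^\perp$, and conversely. Orthogonals of
both kinds are closed under strong isomorphism.

\begin{definition}
A \textbf{thin groupoid} is a groupoid $A$ with subgroupoids $A_-,A_+$
containing all objects, and classes of prestrategies
$\bT_A\subseteq\bU_A$, such that
\[
\bU_A^{\perp\perp}=\bU_A,\quad \bT_A^{\pperp\pperp}=\bT_A,\quad
A_-\in\bT_A,\quad A_+\in\bT_A^{\pperp}.
\]
The morphisms of $A_+$ are called \textbf{positive}. A weak morphism
$(F,\phi)$ over $A$ is \textbf{positive} if all components of $\phi$
are.
\end{definition}

\subsubsection{Constructions}
The \textbf{dual} $A^\perp$ exchanges $A_-$ and $A_+$, and has classes
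$\bU_A^\perp$ and $\bT_A^{\pperp}$. The \textbf{tensor} $A\otimes B$ is
$A\times B$, with subgroupoids $A_\pm\times B_\pm$ and classes
\[
(\bU_A\times\bU_B)^{\perp\perp},\qquad
(\bT_A\times\bT_B)^{\pperp\pperp},
\]
where operations on classes are applied memberwise. It is a thin
groupoid: we have $A_+\times B_+\in(\bT_A\times\bT_B)^{\pperp}$ because
both orthogonalities are stable under products.

Set $A\lin B=(A\otimes B^\perp)^\perp$. A span from $A$ to $B$ is
\textbf{uniform} if it lies in $\bU_{A\lin B}$, and \textbf{thin} if it
lies in $\bT_{A\lin B}$. Explicitly, these classes are
$(\bU_A\times\bU_B^\perp)^\perp$ and
$(\bT_A\times\bT_B^{\pperp})^{\pperp}$.

\subsubsection{Recognizing thin spans}
A \textbf{basis} of $A$ is a pair of classes $\cU\subseteq\bU_A$ and
$\cT\subseteq\bT_A$ with $\id_A\in\cU$, $\cU^\perp=\bU_A^\perp$ and
$\cT^{\pperp}=\bT_A^{\pperp}$. For instance, $(\bU_A,\bT_A)$ is a basis.

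\begin{lemma}\label{lem:basis}
Let $A,B$ be thin groupoids and $(\cU,\cT)$ a basis of $A$.

(a) If $(\cU',\cT')$ is a basis of $B$, then
$(\cU\times\cU',\cT\times\cT')$ is a basis of $A\otimes B$.

(b) A span $S$ from $A$ to $B$ is uniform iff $X\perp S_A$ and
$S@X\in\bU_B$ for all $X\in\cU$. A uniform span $S$ is thin iff
$S@X\in\bT_B$ for all $X\in\cT$.
\end{lemma}
\begin{proof}
Let $X$ be a prestrategy on $A$, and $\cY$ a class of prestrategies on
$B$ containing $\id_B$. We claim that
\begin{equation}\label{eq:unif}
S\in(\{X\}\times\cY)^\perp\iff
X\perp S_A\text{ and }S@X\in\cY^\perp.
\end{equation}
A problem between $S$ and $X\times Y$ consists of objects $x,s,y$ and
two symmetries, one in $A$ and one in $B$. To solve it is to turn both
into identities by moving $x,s,y$ along morphisms. The problems whose
symmetry in $A$ is already an identity are exactly the problems between
$S@X$ and $Y$, with the same solutions. So from right to left, we solve
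first in $A$ and then in $B$. From left to right, $S@X\perp Y$ is a
special case, and $X\perp S_A$ follows on taking $Y=\id_B$ and
$y=\partial_Bs$.

By \eqref{eq:unif}, for classes $\cY$ containing the identity,
$(\cX\times\cY)^\perp$ depends on $\cY$ only through $\cY^\perp$. The
same holds symmetrically for $\cX$. This proves the uniform half of (a).
It also gives $\bU_{A\lin B}=(\cU\times\bU_B^\perp)^\perp$, which by
\eqref{eq:unif} is the uniform half of (b).

Now let $S$ be uniform, $X\in\bU_A$ and $\cY\subseteq\bU_B^\perp$. Then
$S@X\in\bU_B$, and the pullback of $S$ with $X\times Y$ is isomorphic to
that of $S@X$ with $Y$. Hence
\begin{equation}\label{eq:thin}
S\in(\{X\}\times\cY)^{\pperp}\iff S@X\in\cY^{\pperp}.
\end{equation}
So $(\cX\times\cY)^{\pperp}$ depends on $\cY$ only through
$\cY^{\pperp}$, and symmetrically for $\cX$. With $B^\perp$ in place of
$B$, this proves the thin half of (a). It also gives
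$\bT_{A\lin B}=(\cT\times\bT_B^{\pperp})^{\pperp}$, which by
\eqref{eq:thin} is the thin half of (b).
\end{proof}

\begin{corollary}\label{cor:comp}
Identity spans are thin. If $S$ from $A$ to $B$ and $T$ from $B$ to $C$
are uniform, then $S_B\perp T_B$ and $T\odot S$ is uniform. If both are
thin, so is $T\odot S$.
\end{corollary}
\begin{proof}
We use Lemma~\ref{lem:basis}(b), which identity spans satisfy at once.
It gives $S_B\cong S@\id_A\in\bU_B$ and $T_B\in\bU_B^\perp$, so
$S_B\perp T_B$. By definition $S^\star$ is uniform from $B^\perp$ to
$A^\perp$, hence $(T\odot S)_A\cong S^\star@T_B\in\bU_A^\perp$. The
remaining conditions follow from $(T\odot S)@X\cong T@(S@X)$.
\end{proof}

\subsection{Spans as Presentations}

\subsubsection{Generators and relations}
A prestrategy $S$ on $A$ \textbf{presents} a functor
$\pres S:A\to\Set$. The elements of $\pres S(a)$ are the expressions
$\theta\cdot s$ with $s\in S$ and $\theta:\partial s\to a$, where
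\begin{equation}\label{eq:rel}
\theta\cdot s=\theta'\cdot s'\iff
\exists\varphi:s\to s',\ \theta=\theta'\circ\partial\varphi.
\end{equation}
This is an equivalence relation since $S$ is a groupoid. Morphisms of
$A$ act by composition. We use a dot for all such actions, write $1$ for
identity symmetries, and abbreviate $1\cdot s$ to $s$. For a span,
$\pres S$ is a distributor, written covariantly in both variables.

A natural transformation $f:\pres S\to P$ amounts to a choice of
$f(s)\in P(\partial s)$ for each \textbf{generator} $s\in S$, such that
$\partial\varphi\cdot f(s)=f(s')$ for all $\varphi:s\to s'$.

\begin{definition}
A \textbf{map} $f:S\to T$ of prestrategies on $A$ is a natural
transformation $\pres S\to\pres T$.
\end{definition}

A weak morphism $(F,\phi)$ \textbf{induces} the map
$s\mapsto\phi_s^{-1}\cdot Fs$, and this respects identities and
composition. We use the same name for a strong morphism and the map it
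induces.

\subsubsection{Normal forms}
The role of polarities is to select one representative for each map.

\begin{proposition}\label{prop:positive}
Let $A$ be a thin groupoid and $T\in\bT_A$. Every map $S\to T$ is
induced by exactly one positive morphism. Two weak morphisms $S\to T$
induce the same map iff they are isomorphic.
\end{proposition}
\begin{proof}
As $T\times_A A_+$ is discrete, a morphism of $T$ with positive display
is an identity. In particular the display of $T$ is faithful. Every
element of $\pres T$ can be written $\theta\cdot t$ with $\theta$
positive, because $T\perp A_+$. This normal form is unique: if
$\theta,\theta'$ in \eqref{eq:rel} are positive then so is
$\partial\varphi$, and $\varphi$ is an identity.

Given a map $f$, the normal form $f(s)=\phi_s^{-1}\cdot Fs$ determines
$Fs$ and a positive $\phi_s$. For $\varphi:s\to s'$, the equation
$\partial\varphi\cdot f(s)=f(s')$ yields by \eqref{eq:rel} a morphism
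$F\varphi:Fs\to Fs'$ with
$\partial F\varphi\circ\phi_s=\phi_{s'}\circ\partial\varphi$. By
faithfulness it is unique, and functorial in $\varphi$. So $(F,\phi)$ is
the only positive morphism inducing $f$.

By \eqref{eq:rel} again, $(F,\phi)$ and $(F',\phi')$ induce the same map
iff there are $\nu_s:Fs\to F's$ with
$\phi'_s=\partial\nu_s\circ\phi_s$. Such a family is natural by
faithfulness.
\end{proof}

Write $\USpan(A,B)$ for the category of uniform spans and maps, and
$\Thin(A,B)$ for that of thin spans and positive morphisms. By
Proposition~\ref{prop:positive}, we may regard $\Thin(A,B)$ as a
\emph{full} subcategory of $\USpan(A,B)$.

\subsubsection{Fractions}
The next lemma is our reason for working with all uniform spans.

\begin{lemma}\label{lem:fractions}
Let $\Phi,\Psi$ be functors from $\USpan(A,B)$ to any category. If a
family $\Phi S\to\Psi S$ is natural with respect to strong morphisms,
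then it is natural with respect to all maps.
\end{lemma}
\begin{proof}
Let $f:S\to T$ be a map, and let $E$ be the groupoid of elements of
$\pres T$. Its objects are the pairs $(x,p)$ with $x\in A\times B$ and
$p\in\pres T(x)$. Its morphisms $(x,p)\to(x',p')$ are the
$\theta:x\to x'$ with $\theta\cdot p=p'$. The projection to $A\times B$
lifts all morphisms, so $E$ is a uniform span. Consider the strong
morphisms
\begin{align*}
u&:S\to E, & u(s)&=(\partial s,f(s)),\\
w&:T\to E, & w(t)&=(\partial t,t),
\end{align*}
both acting as $\partial$ on morphisms. Each element of $\pres E$ equals
exactly one generator, so the map $e:E\to T$ given by $e(x,p)=p$ is
invertible. We have $e\circ w=\id$ and $e\circ u=f$, hence
$f=w^{-1}\circ u$. Finally, the maps for which a given family is natural
are closed under composition and inverses.
\end{proof}

For families in several variables, we apply the lemma to one variable at
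a time. The span $E$ is saturated and usually not thin, so the argument
could not be carried out inside $\Thin$.

\subsection{Composition of $2$-Cells}

\subsubsection{Horizontal composition}
Orthogonality ensures that the pullback of two spans presents the
composite of their distributors.

\begin{proposition}\label{prop:hcomp}
Composition of spans extends to a functor
\[
\odot:\USpan(B,C)\times\USpan(A,B)\to\USpan(A,C)
\]
which agrees with that of $\Span$ on strong morphisms. For maps
$f:S\to S'$, $g:T\to T'$ and $(s,t)\in T\odot S$, it obeys the rule
\begin{equation}\label{eq:rule}
\frac{(\alpha,\beta)\cdot f(s)=s'\qquad(\beta,\gamma)\cdot g(t)=t'}
{(\alpha,\gamma)\cdot(g\odot f)(s,t)=(s',t')}
\end{equation}
for all $s'\in S'$, $t'\in T'$ and symmetries $\alpha,\beta,\gamma$ of
$A,B,C$.
\end{proposition}
\begin{proof}
For $P:A\times B\to\Set$ and $Q:B\times C\to\Set$, let $(P;Q)(a,c)$ be
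the quotient of $\sum_b P(a,b)\times Q(b,c)$ by the equivalence relation
\[
[p,q]=[(1,\beta)\cdot p,\ (\beta,1)\cdot q].
\]
This is functorial in $P$ and $Q$. The assignment $(s,t)\mapsto[s,t]$
respects the relations, so it defines a natural transformation
\[
\kappa:\pres{T\odot S}\to\pres S;\pres T.
\]

It is surjective. Up to the action of $A\times C$, any element of the
target is $[(1,\theta)\cdot s,t]$ for a problem $(s,\theta,t)$ between
$S_B$ and $T_B$. Corollary~\ref{cor:comp} gives a solution
$\varphi:s\to s'$, $\psi:t'\to t$. Acting by
$(\partial_A\varphi,\partial_C\psi^{-1})$ turns our element into
$[\partial\varphi\cdot s,\partial\psi^{-1}\cdot t]=\kappa(s',t')$.

It is injective. By equivariance it suffices to consider an equation
$(\alpha,\gamma)\cdot[s,t]=[s',t']$. It means that
$(\alpha,\beta)\cdot s=s'$ and $(\beta,\gamma)\cdot t=t'$ for some
$\beta$. By \eqref{eq:rel} there are morphisms $s\to s'$ and $t\to t'$
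with displays $(\alpha,\beta)$ and $(\beta,\gamma)$. They form a
morphism of $T\odot S$, so $(\alpha,\gamma)\cdot(s,t)=(s',t')$.

Set $g\odot f=\kappa^{-1}\circ(f;g)\circ\kappa$. This is functorial and
sends $(s,t)$ to $\kappa^{-1}[f(s),g(t)]$, which gives \eqref{eq:rule}.
The claim on strong morphisms is the case where $\alpha,\beta,\gamma$
are identities.
\end{proof}

On thin spans this is the horizontal composition of \cite{CF23}. There,
given $(F,\phi):S\to S'$ and $(G,\psi):T\to T'$, the bipullback
$T'\odot S'$ supplies a functor $H:(s,t)\mapsto(s',t')$ and natural
isomorphisms $u:Fs\to s'$, $v:Gt\to t'$ such that
\[
\partial u\circ\phi_s=(\alpha,\beta),\qquad
\partial v\circ\psi_t=(\beta,\gamma)
\]
have the same component in $B$. The composite is defined as the positive
morphism isomorphic to $(H,(\alpha,\gamma))$. These two equations give
the premises of \eqref{eq:rule} for the induced maps $f,g$, so
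$(H,(\alpha,\gamma))$ induces $g\odot f$. By
Proposition~\ref{prop:positive}, the required positive morphism exists,
is unique, and is the one inducing $g\odot f$.

\subsubsection{The bicategory}
We take the associator and unitors of $\Span$.

\begin{theorem}\label{thm:bicat}
Thin groupoids, uniform spans and maps form a bicategory $\USpan$. Thin
groupoids, thin spans and positive morphisms form a locally full
sub-bicategory $\Thin$.
\end{theorem}
\begin{proof}
The associator and unitors are natural for strong morphisms, hence for
all maps by Lemma~\ref{lem:fractions}. The pentagon and triangle laws
involve only strong morphisms, and hold in $\Span$. The claim on $\Thin$
follows from Corollary~\ref{cor:comp} and
Proposition~\ref{prop:positive}.
\end{proof}

\section{The Exponential and Cartesian Closure}
\label{sec:ccc}

We build the remaining structure on $\USpan$. As $\Thin$ is locally
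full, restricting it only requires the \emph{spans} involved to be thin.

\subsection{The Pseudocomonad of Families}

\subsubsection{Families}
The objects of $\oc A$ are the families $(a_i)_{i\in I}$ of objects of
$A$, with $I\subseteq\N$ finite. A morphism to $(b_j)_{j\in J}$ is a
bijection $\pi:I\to J$ with components $a_i\to b_{\pi(i)}$. Call it a
\textbf{relabelling} if its components are identities, and
\textbf{pointwise} if $\pi$ is an identity. Every morphism is a
relabelling followed by a pointwise morphism. The operation $\oc$ acts
entrywise on functors and natural transformations.

Fix an injection $\pair{-,-}:\N^2\to\N$. We use four functors, natural
in $A$ and $B$, which rearrange the entries of objects and the
components of morphisms:
\begin{itemize}
\item $\eta:A\to\oc A$ places its argument at index $0$;
\item $\mu:\oc\oc A\to\oc A$ places entry $j$ of entry $i$ at index
$\pair{i,j}$;
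\item $\sigma^{l,r}:\oc A\times\oc B\to\oc(A+B)$ merges $(a_i)_i$ and
$(b_j)_j$, placing $a_i$ at $l(i)$ and $b_j$ at $r(j)$;
\item $\bar\sigma:\oc(A+B)\to\oc A\times\oc B$ separates the entries in
$A$ from those in $B$, keeping their indices.
\end{itemize}
Here $l,r:\N\to\N$ are \emph{any} injections with disjoint images. This
freedom will spare us a coherence cell relating $\sigma$ and $\mu$.

\begin{lemma}\label{lem:fam}
(a) The functor $\oc$ preserves pullbacks, and $X\perp Y$ implies
$\oc X\perp\oc Y$.

(b) The naturality squares of $\eta,\mu,\sigma^{l,r},\bar\sigma$ are
pullbacks and bipullbacks.
\end{lemma}
\begin{proof}
A matching pair of families is a family of matching pairs. If $F$ is one
of the four functors, lifting $Fz$ amounts to lifting each entry of $z$.
Both remarks apply to objects and to morphisms, and they give the claims
on pullbacks.

In each claim of orthogonality, one side has the form
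$\oc X\to\oc A$, or is a product of two such functors. That side lifts
relabellings, so it suffices to solve problems whose symmetry is
pointwise. In (a), we solve them index by index. In (b), a pointwise
morphism into $Fz$ consists of one morphism into each entry of $z$, so
it is $F\psi$ for a morphism $\psi$ into $z$.
\end{proof}

\subsubsection{Action on objects and spans}
For a thin groupoid $A$, let $(\oc A)_-=\oc(A_-)$, let $(\oc A)_+$
consist of the pointwise morphisms with positive components, and set
\[
\bU_{\oc A}=(\oc\bU_A)^{\perp\perp},\qquad
\bT_{\oc A}=(\oc\bT_A)^{\pperp\pperp}.
\]
For $X\in\bU_A$ we have $\oc X\perp(\oc A)_+$: lift the relabelling to
$\oc X$, then use $X\perp A_+$ at each index. For $X\in\bT_A$, a
morphism in the pullback of $\oc X$ and $(\oc A)_+$ is a pointwise
family of morphisms of $X\times_A A_+$, hence an identity. So $\oc A$ is
a thin groupoid, with basis $(\oc\bU_A,\oc\bT_A)$.

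For a span $S$, the span $\oc S$ has legs $\oc\partial_A$ and
$\oc\partial_B$.

\begin{lemma}\label{lem:bang}
If $S$ is uniform, or thin, then so is $\oc S$. The spans $\eta_A^\vee$
from $\oc A$ to $A$ and $\mu_A^\vee$ from $\oc A$ to $\oc\oc A$ are
thin.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:basis}(b) to the basis above. Lemma~\ref{lem:fam}
shows that for $X\in\bU_A$ each left leg is orthogonal to $\oc X$, and
that
\[
\oc S@\oc X\cong\oc(S@X),\quad \eta^\vee@\oc X\cong X,\quad
\mu^\vee@\oc X\cong\oc\oc X.\qedhere
\]
\end{proof}

\begin{example}
Let $A$ be the terminal groupoid. The thin span $\eta_A^\vee$ has one
generator, over the index set $\{0\}$. The functor it presents has one
element over each singleton $\{n\}$. The corresponding span $E$ of
Lemma~\ref{lem:fractions} has all these elements as objects, related by
morphisms with positive display. It is uniform, but not thin.
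\end{example}

\subsubsection{Action on maps}
Given a finite family of elements $p_i=\theta_i\cdot t_i$ of $\pres T$,
put
\[
(p_i)_i=(\theta_i)_i\cdot(t_i)_i\ \in\ \pres{\oc T},
\]
reading $(\theta_i)_i$ as a pair of pointwise morphisms. By
\eqref{eq:rel} this does not depend on the representatives. Forming
families commutes with pointwise actions by definition, and with changes
of index set because relabellings are morphisms of $\oc T$. So for a map
$f:S\to T$, the formula
\[
\oc f\,((s_i)_i)=(f(s_i))_i
\]
defines a map $\oc S\to\oc T$. By equivariance the formula holds for
families of arbitrary elements of $\pres S$, so $f\mapsto\oc f$ is
functorial. If $(F,\phi)$ induces $f$, then $(\oc F,\oc\phi)$ induces
$\oc f$.

The operation $\oc$ preserves identity spans, and unzipping a family of
pairs gives a strong isomorphism
\[
m_{S,T}:\oc(T\odot S)\cong\oc T\odot\oc S.
\]
It is natural for strong morphisms, hence for all maps by
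Lemma~\ref{lem:fractions}. In the associativity law for a pseudofunctor
both sides unzip a family of triples, and in the unit laws both sides
discard the coordinate in the identity span. So $\oc$ is a pseudofunctor
on $\USpan$.

\subsubsection{Counit and comultiplication}
A \textbf{flattening} $F:\oc^n\To\oc^k$ is a composite, possibly empty,
of natural transformations $\oc^i\eta\oc^j$ and $\oc^i\mu\oc^j$. Its
naturality squares are pullbacks by Lemma~\ref{lem:fam}. Hence for $S$
uniform from $A$ to $B$ there is a strong isomorphism
\begin{equation}\label{eq:constraint}
\begin{aligned}
F^\vee_S:F_B^\vee\odot\oc^kS&\to\oc^nS\odot F_A^\vee\\
(Fz,b)&\mapsto(a,z),
\end{aligned}
\end{equation}
where $z$ ranges over $\oc^nS$ and $\partial z=(a,b)$. It is natural in
$S$ for strong morphisms, hence for all maps by
Lemma~\ref{lem:fractions}.

These cells make $F^\vee$ a pseudonatural transformation
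$\oc^k\To\oc^n$. The law for identities compares strong morphisms
between liftings, so it holds. For composition, let
$z\in\oc^n(T\odot S)$ have display $(a,c)$ and projections $z',z''$;
both sides of the law send $(Fz,c)$ to $(a,z',z'')$. We take
$\varepsilon=\eta^\vee$ and $\delta=\mu^\vee$.

Moreover, the identifications
\begin{equation}\label{eq:ident}
G^\vee\odot F^\vee=(FG)^\vee,\quad
\oc F^\vee=(\oc F)^\vee,\quad
F^\vee\oc=(F\oc)^\vee
\end{equation}
respect the cells \eqref{eq:constraint}. For the first, the composite
cell is
\[
(FGz,Gb,b)\mapsto(Ga,Gz,b)\mapsto(Ga,a,z).
\]
The second applies \eqref{eq:constraint} at each index, and the third is
\eqref{eq:constraint} for the span $\oc S$.

\subsubsection{Lifting natural isomorphisms}
For functors $F,F':B\to A$ with uniform liftings and $\rho:F\To F'$, let
$\rho^\vee:F^\vee\to F'^\vee$ be the map induced by
$(\id_B,(\rho,1))$. It is determined by
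\[
(\rho_b,1)\cdot\rho^\vee(b)=b.
\]
This operation preserves identities and vertical composition, and
$\oc(\rho^\vee)=(\oc\rho)^\vee$. It also preserves horizontal
composition. Indeed, let $\tau:G\To G'$ relate functors $C\to B$ with
uniform liftings, and put $(\rho*\tau)_c=F'\tau_c\circ\rho_{Gc}$. Then
\[
((\rho*\tau)_c,\tau_c)\cdot\rho^\vee(Gc)=G'c,\qquad
(\tau_c,1)\cdot\tau^\vee(c)=c,
\]
so rule \eqref{eq:rule} gives
$\tau^\vee\odot\rho^\vee=(\rho*\tau)^\vee$.

\subsubsection{Coherence}
We argue by tracking positions, as one does for symmetric monoidal
categories \cite{MacLane}. The \textbf{leaves} of $z\in\oc^nA$ are the
occurrences in $z$ of objects of $A$. A flattening $F$ matches the
leaves of $z$ bijectively with those of $Fz$, by a rule that depends
only on indices. For parallel flattenings $F,G$, say that a morphism
$Fz\to Gz$ \textbf{follows leaves} if it sends the position of each leaf
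of $z$ in $Fz$ to its position in $Gz$, with an identity component.

If $F,G:\oc^n\To\oc$, there is exactly one such morphism $\rho_z$, a
relabelling. It is natural in $z$ and commutes with functors $A\to A'$.
In particular we obtain isomorphisms
\begin{equation}\label{eq:monad}
\mu\circ\eta\oc\cong\id\cong\mu\circ\oc\eta,\qquad
\mu\circ\mu\oc\cong\mu\circ\oc\mu.
\end{equation}

\begin{theorem}\label{thm:psc}
The pseudofunctor $\oc$, with $\eta^\vee$, $\mu^\vee$ and the liftings
of \eqref{eq:monad}, is a pseudocomonad on $\USpan$ and on $\Thin$.
\end{theorem}
\begin{proof}
Let $\rho:F\To G$ be one of the isomorphisms \eqref{eq:monad}, with
$F,G:\oc^n\To\oc$. In view of \eqref{eq:ident}, $\rho^\vee$ is a
modification of the required type provided that
\[
G^\vee_S\circ(\rho_B^\vee\odot\oc S)
=(\oc^nS\odot\rho_A^\vee)\circ F^\vee_S
\]
for all uniform $S$ from $A$ to $B$. Take a generator $(Fz,b)$, with
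$\partial z=(a,b)$. The morphism $\rho_z$ of $\oc S$ has display
$(\rho_a,\rho_b)$, so $(\rho_a,\rho_b)\cdot Fz=Gz$. Rule \eqref{eq:rule}
gives
\begin{align*}
(\rho_a,1)\cdot(\rho_B^\vee\odot\oc S)(Fz,b)&=(Gz,b),\\
(\rho_a,1)\cdot(\oc^nS\odot\rho_A^\vee)(a,z)&=(a,z).
\end{align*}
Hence both sides send $(Fz,b)$ to $(\rho_a^{-1},1)\cdot(a,z)$.

Now consider either coherence law of Section~\ref{sec:psc}. Every span
in it is the lifting of a flattening. The associators, unitors and
constraints of $\oc$ and $\delta$ in it are strong morphisms between
liftings, hence identities. The other cells are liftings of instances of
\eqref{eq:monad}, possibly inverted or under $\oc$. Lifting preserves
$\oc$ and both compositions, so the two sides of the law are liftings of
natural isomorphisms between the same two flattenings
$\oc^nA\to\oc A$, with $n=4$ or $n=2$.

The instances of \eqref{eq:monad} at $A$ and at $\oc A$ follow leaves.
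This property is preserved by composition, inversion, $\oc$, and
whiskering with flattenings. So both natural isomorphisms follow leaves,
and therefore they are equal.

Finally, the structure restricts to $\Thin$ by Lemma~\ref{lem:bang} and
local fullness.
\end{proof}

These are the data of \cite{CF23}. Indeed strong morphisms, the
morphisms $(\oc F,\oc\phi)$ for positive $\phi$, and the morphisms
$(\id,(\rho,1))$ for $\rho$ in \eqref{eq:monad} are already positive, so
they are the representatives that Proposition~\ref{prop:positive}
selects.

\subsection{Products and Function Spaces}

\subsubsection{Finite products}
The empty groupoid $\top$ carries a unique structure of thin groupoid.
There is exactly one span into it from any $\oc\Gamma$. This span is
thin and has only the identity $2$-cell, so $\top$ is terminal in
$\Thin_{\oc}$.

Let $A\with B$ be $A+B$, with subgroupoids $A_\pm+B_\pm$ and classes
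$(\bU_A+\bU_B)^{\perp\perp}$ and $(\bT_A+\bT_B)^{\pperp\pperp}$. Every
prestrategy on $A+B$ splits as a sum, and both orthogonalities are
checked summand by summand. So the orthogonal of a sum of nonempty
classes is the sum of their orthogonals. It follows that $A\with B$ is a
thin groupoid and that, up to strong isomorphism,
\[
\bU_{A\with B}=\bU_A+\bU_B,\qquad \bT_{A\with B}=\bT_A+\bT_B.
\]

A span $S$ from $C$ to $A\with B$ splits likewise, as the
\textbf{pairing} $\pair{S_1,S_2}$ with apex $S_1+S_2$ of a span into $A$
and a span into $B$. By Lemma~\ref{lem:basis}(b), $S$ is uniform, or
thin, iff $S_1$ and $S_2$ are. Maps split in the same way. So
$S\mapsto(S_1,S_2)$ and pairing form an equivalence, in $\USpan$ and in
$\Thin$.

With $\iota_1,\iota_2$ the injections into $A+B$, the two parts of the
identity span are $\iota_1^\vee$ and $\iota_2^\vee$, which are therefore
thin. So are the \textbf{projections}
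$\pr_k=\iota_k^\vee\odot\eta^\vee=(\eta\iota_k)^\vee$.

\begin{proposition}\label{prop:prod}
Kleisli composition with $\pr_1$ and $\pr_2$ is an equivalence
\[
\Thin_{\oc}(\Gamma,A\with B)\simeq
\Thin_{\oc}(\Gamma,A)\times\Thin_{\oc}(\Gamma,B),
\]
with pairing as pseudo-inverse.
\end{proposition}
\begin{proof}
We have
\[
\pr_k\odot_{\oc}S\cong\iota_k^\vee\odot(\eta^\vee\odot_{\oc}S)
\cong\iota_k^\vee\odot S\cong S_k.
\]
The first two isomorphisms come from the associator and the Kleisli
unitor, and are natural in $S$. The last is natural for strong
morphisms, hence for all maps by Lemma~\ref{lem:fractions}.
\end{proof}

\subsubsection{The Seely equivalence}
Merging and separating families lift to an equivalence, whichever
injections are used.

\begin{lemma}\label{lem:seely}
For all $l,r$, the spans $(\sigma^{l,r})^\vee$ and $\bar\sigma^\vee$ are
thin, and form an equivalence $\oc(A\with B)\simeq\oc A\otimes\oc B$ in
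$\Thin$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ range over the pairs from $\bU_A$ and $\bU_B$, respectively
from $\bT_A$ and $\bT_B$. The prestrategies $\oc(X+Y)$ form a basis of
$\oc(A\with B)$. By Lemma~\ref{lem:basis}(a), the prestrategies
$\oc X\times\oc Y$ form a basis of $\oc A\otimes\oc B$. By
Lemma~\ref{lem:fam}(b), $\sigma^{l,r}\perp\oc(X+Y)$ and
$\bar\sigma\perp\oc X\times\oc Y$, and
\begin{align*}
(\sigma^{l,r})^\vee@\,\oc(X+Y)&\cong\oc X\times\oc Y,\\
\bar\sigma^\vee@(\oc X\times\oc Y)&\cong\oc(X+Y).
\end{align*}
So both spans are thin by Lemma~\ref{lem:basis}(b). Relabelling along
$l$ and $r$ gives natural isomorphisms $\id\cong\bar\sigma\sigma^{l,r}$
and $\id\cong\sigma^{l,r}\bar\sigma$, whose liftings are the required
invertible $2$-cells.
\end{proof}

\subsubsection{Evaluation and currying}
Set $A\To B=\oc A\lin B$. The duals of $\oc\Gamma\lin(A\To B)$ and
$(\oc\Gamma\otimes\oc A)\lin B$ are the two bracketings of
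$\oc\Gamma\otimes\oc A\otimes B^\perp$. By Lemma~\ref{lem:basis}(a),
they have a common basis of triple products. So rebracketing the display
is an isomorphism
\[
(-)^\flat:\USpan(\oc\Gamma,A\To B)\cong
\USpan(\oc\Gamma\otimes\oc A,B)
\]
which preserves and reflects thinness.

Fix one choice $\sigma=\sigma^{l,r}$. The \textbf{evaluation} span, and
the \textbf{currying} of $T\in\Thin_{\oc}(\Gamma\with A,B)$, are defined
by
\[
\ev=(\eta^\vee_{A\To B})^\flat\odot\sigma^\vee,\qquad
\Lambda(T)^\flat=T\odot\bar\sigma^\vee.
\]
Both are thin by construction. Concretely, as in \cite{CF23}, $\ev$ has
apex $\oc A\times B$, and its legs send $(a,b)$ to
$\sigma(\eta(a,b),a)$ and to $b$.

\begin{proposition}\label{prop:closed}
The functor $\ev\odot_{\oc}(-\with A)$ is an equivalence
\[
\Thin_{\oc}(\Gamma,A\To B)\simeq\Thin_{\oc}(\Gamma\with A,B),
\]
with $\Lambda$ as pseudo-inverse.
\end{proposition}
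\begin{proof}
We compute the functor on any \emph{uniform} span $S$ from $\oc\Gamma$
to $A\To B$. The computation applies to objects and morphisms alike.
Write the display of $s\in S$ as $(c,(a,b))$, with
$c=(c_i)_i\in\oc\Gamma$ and $a=(a_j)_j\in\oc A$.

The span $S\with A=\pair{S\odot_{\oc}\pr_1,\pr_2}$ has apex $S+A$. Its
right leg sends $s$ to $(a,b)$ and is the identity on $A$. Its left leg
sends $s$ to the family with $c_i$ at index $\pair{i,0}$, and sends
$x\in A$ to the family with $x$ at index $0$.

To compose, we pull back $\oc(S+A)$ along the left leg of $\ev$. By
Lemma~\ref{lem:fam}(b) for $\sigma$ and $\eta$, an element of
$\oc(S+A)$ over $\sigma(\eta(a,b),a)$ is $\sigma(\eta(s),a)$ for a
unique $s$ over $(a,b)$. Hence $\ev\odot_{\oc}(S\with A)$ has apex $S$
and right leg $s\mapsto b$.

The family $\sigma(\eta(s),a)$ has $s$ at index $l(0)$ and $a_j$ at
index $r(j)$. We apply the left leg of $S\with A$ to each entry, and
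then $\mu$. This places $c_i$ and $a_j$ at the indices
\[
l'(i)=\pair{l(0),\pair{i,0}},\qquad r'(j)=\pair{r(j),0}.
\]
These are injections with disjoint images, independent of $S$, and the
left leg of the composite is $s\mapsto\sigma^{l',r'}(c,a)$. We have
found a strong isomorphism
\[
\ev\odot_{\oc}(S\with A)\;\cong\;S^\flat\odot(\sigma^{l',r'})^\vee.
\]
Once both apexes are identified with $S$, a strong morphism
$F:S\to S'$ acts as $F$ on each side. So the isomorphism is natural for
strong morphisms, hence for all maps by Lemma~\ref{lem:fractions}. By
Lemma~\ref{lem:seely}, the right-hand side restricts to an equivalence
on thin spans, with pseudo-inverse $\Lambda$.
\end{proof}

Theorems~\ref{thm:bicat} and~\ref{thm:psc} provide the Kleisli
bicategory. With the terminal object $\top$,
Propositions~\ref{prop:prod} and~\ref{prop:closed} complete the proof of
the main theorem of \cite{CF23}.

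\begin{theorem}
The bicategory $\Thin_{\oc}$ is cartesian closed.
\end{theorem}

\section{Conclusion}

The proof separates the roles of the two orthogonalities. Uniformity
makes strict pullback compute the composition of distributors, and it
supports all the categorical structure: the same argument shows that
$\USpan_{\oc}$ is cartesian closed. Thinness has to be preserved by the
constructions, but it is otherwise used only in
Proposition~\ref{prop:positive}, to give each $2$-cell a unique concrete
representative.

It would be interesting to know whether the method extends to ordered
thin spans \cite{BCCF} or to thin concurrent games. This would need an
analogue of the span $E$ of Lemma~\ref{lem:fractions} that is compatible
with their order structure.

\begin{thebibliography}{99}

\bibitem{Girard}
J.-Y. Girard, ``Linear logic,'' \emph{Theor. Comput. Sci.}, vol.~50,
pp.~1--102, 1987.

\bibitem{FGHW}
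M.~Fiore, N.~Gambino, M.~Hyland, and G.~Winskel, ``The cartesian closed
bicategory of generalised species of structures,'' \emph{J. London Math.
Soc.}, vol.~77, no.~1, pp.~203--220, 2008.

\bibitem{Mellies}
P.-A. Melli\`es, ``Template games and differential linear logic,'' in
\emph{LICS}, 2019.

\bibitem{CF23}
P.~Clairambault and S.~Forest, ``The cartesian closed bicategory of thin
spans of groupoids,'' in \emph{LICS}, 2023, arXiv:2301.11860.

\bibitem{Benabou}
J.~B\'enabou, ``Introduction to bicategories,'' in \emph{Reports of the
Midwest Category Seminar}, Lecture Notes in Mathematics, vol.~47.
Springer, 1967, pp.~1--77.

\bibitem{CHP}
E.~Cheng, M.~Hyland, and J.~Power, ``Pseudo-distributive laws,''
\emph{Electron. Notes Theor. Comput. Sci.}, vol.~83, pp.~227--245, 2003.

\bibitem{FS}
M.~Fiore and P.~Saville, ``Coherence for bicategorical cartesian closed
structure,'' \emph{Math. Struct. Comput. Sci.}, vol.~31, no.~7,
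pp.~822--849, 2021.

\bibitem{CF24}
P.~Clairambault and S.~Forest, ``An analysis of symmetry in quantitative
semantics,'' 2024, arXiv:2401.17483.

\bibitem{BCCF}
V.~Blanchi, P.~Clairambault, R.~Crubill\'e, and S.~Forest, ``Thin
concurrent games in logical form,'' 2026, arXiv:2612.28457.

\bibitem{COP}
P.~Clairambault, F.~Olimpieri, and H.~Paquet, ``From thin concurrent
games to generalized species of structures (extended version),''
\emph{Log. Methods Comput. Sci.}, vol.~21, no.~4, pp.~12:1--12:58, 2025.

\bibitem{PW}
H.~Paquet and G.~Winskel, ``Concurrent strategies as Street
fibrations,'' 2026, arXiv:2609.37815.

\bibitem{MOV}
P.-A. Melli\`es, F.~Olimpieri, and L.~Vaux Auclair, ``An explicit
shuffle construction of the homotopy span model of differential linear
logic,'' in \emph{MFPS}, 2026, arXiv:2610.10789.

\bibitem{SW}
R.~Street and R.~F.~C. Walters, ``The comprehensive factorization of a
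functor,'' \emph{Bull. Amer. Math. Soc.}, vol.~79, pp.~936--941, 1973.

\bibitem{MacLane}
S.~Mac Lane, ``Natural associativity and commutativity,'' \emph{Rice
University Studies}, vol.~49, no.~4, pp.~28--46, 1963.

\end{thebibliography}

\end{document}
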